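\documentclass[10pt]{amsart}
\usepackage[letterpaper,margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ET}{\mathrm{ET}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\Dir}{\mathcal{D}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Con}{\mathcal{C}}
\newcommand{\gauss}{\mathcal{N}}
\newcommand{\grid}{\mathbb{G}}
\newcommand{\eps}{\varepsilon}

\title{The Classical Cost of Sampling from an Electric Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Several quantum walk algorithms rely on drawing an edge of a network with
probability proportional to the power that it dissipates when a unit current
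runs from a source to a sink. A quantum walk does this in about $\sqrt T$ steps,
where $T$ bounds the escape time of the random walk from the source. Apers and
Piddock conjectured that $O(T)$ steps of a classical random walk suffice.
Here we disprove this conjecture and determine the classical cost up to one
logarithmic factor. We show that every classical algorithm needs $\Omega(T^2)$
queries to reach any fixed total variation error below one. This holds for
unweighted graphs in which all vertices but the source have degree at most four.
We also give a sampler that uses $O(T^2\log T)$ random walk steps on every
weighted network. The quantum speedup for this task is therefore quartic.
Finally, we show that on unweighted graphs with a source of bounded degree,
$O(T)$ queries do suffice.
\end{abstract}

\maketitle

\section{Introduction}

Consider a finite connected graph $(V,E)$ without loops, with edge weights
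$w_{xy}>0$, a source $s\in V$, and a nonempty sink
$M\subset V\setminus\{s\}$. The voltage $v$ produced by a unit current from $s$
to $M$ solves the discrete Poisson equation
\begin{equation}\label{eq:poisson}
 \sum_y w_{xy}\big(v(x)-v(y)\big)=\mathbf 1_{\{x=s\}}\quad (x\notin M),
 \qquad v=0\ \text{ on } M .
\end{equation}
The current is its gradient, $f_{xy}=w_{xy}(v(x)-v(y))$, and $R=v(s)$ is the
effective resistance. This paper is about sampling from the probability
distribution
\begin{equation}\label{eq:pi}
 \pi(\{x,y\}):=\frac{w_{xy}\big(v(x)-v(y)\big)^2}{R},\qquad \{x,y\}\in E,
\end{equation}
when the graph is too large for \eqref{eq:poisson} to be solved.

This task is known as electric flow sampling. It comes from the work of Belovs
\cite{belovs} and Piddock \cite{piddock} on quantum walks, and it serves as a
subroutine in quantum algorithms for search, for sampling the point where a
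random walk is absorbed, and for learning on graphs \cite{AP,ARZ}. Its natural
parameter is the \emph{escape time}
\begin{equation}\label{eq:ET}
 \ET:=\frac1R\sum_x d_x\,v(x)^2,\qquad d_x:=\sum_y w_{xy},
\end{equation}
which is the expected time at which the random walk from $s$ leaves $s$ for the
last time before it hits $M$ \cite{AP}. Given $T\ge\ET$, a quantum walk produces
an approximate sample in $\widetilde O(\sqrt T)$ steps \cite{AP}.

To know what is gained by this algorithm, one needs the classical cost of the
same task. Apers and Piddock showed that the random walk from $s$ can be stopped,
after $\ET/2$ steps on average, at a vertex distributed as a random endpoint of a
sample from $\pi$. Their stopping rule is built from the voltages, so it is not
an algorithm. They conjectured that an approximate sample can nevertheless be
produced with $O(\ET)$ steps of a random walk \cite[Section~1.1]{AP}. The quantum
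speedup would then be quadratic, as is usual for quantum walks.
Our \textbf{main contributions} are:

\begin{itemize}[leftmargin=.2in]
\item We disprove the conjecture. For any fixed total variation error
$\eps<1$, a classical sampler needs $\Omega(T^2)$ queries, even if it may
inspect the graph in an arbitrary adaptive way
(Proposition~\ref{prop:lower}).
\item We give a sampler that uses $O(T^2\log T)$ random walk steps on every
weighted network, for any fixed $\eps>0$ (Proposition~\ref{prop:upper}). The
exponent $2$ is therefore exact.
\item We deduce that electric flow sampling has a quartic quantum speedup in
query complexity (Corollary~\ref{cor:quartic}).
\item We show that $O(d_sT)$ queries suffice on unweighted graphs
(Proposition~\ref{prop:local}). Our hard graphs have a single vertex of large
degree, the source, and this feature cannot be removed.
\end{itemize}

\subsection*{Related works}

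The closest earlier work is \cite{AP}. Besides the stopping rule, it contains a
classical algorithm that estimates $R$ to fixed relative accuracy in $O(T)$
steps. Apers, Roland and Zhang \cite{ARZ} improved the quantum algorithms and
resolved another conjecture of \cite{AP}, on the composition of many quantum
samples. We know of no earlier superlinear lower bound for classical electric
flow sampling. Query lower bounds are known for computing one coordinate of the
solution of a Laplacian system \cite{AKP} and for estimating effective
resistances \cite{CWY}. Since $R$ can be estimated in $O(T)$ steps, the
obstruction found here has a different origin.

Our graphs hide a layered structure behind random matchings, so that an
algorithm sees only a forest. This is a standard device; see, e.g.,
\cite{GR,childs}. We then bound the information available about an edge of the
forest by an effective conductance. Bounds of this kind go back to the work of
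Evans, Kenyon, Peres and Schulman on broadcasting in a fixed tree \cite{EKPS}.
Here both the observations and the edge of interest are chosen adaptively, and
the main point is to control all edges at once. For this we use a fourth moment
identity of the type familiar from randomly stopped sums \cite{CRT}.

Our first sampler is a rejection method with unknown acceptance probabilities, as
in the Bernoulli factory problem \cite{KO}, and it uses a sequential test in the
sense of Wald \cite{wald}. The second uses the $\ell_1$ penalty from local
PageRank computations \cite{FRSCM} and a classical active set method
\cite{chandra}; see also \cite{MWP}.

\subsection*{Notations}
For $g:V\to\mathbb R$ and an antisymmetric function $\theta$ on oriented edges,
we write
\[
 \Lap g(x)=\sum_y w_{xy}\big(g(x)-g(y)\big),\quad
 \Dir(g)=\!\!\sum_{\{x,y\}\in E}\!\! w_{xy}\big(g(x)-g(y)\big)^2,\quad
 \En(\theta)=\!\!\sum_{\{x,y\}\in E}\frac{\theta_{xy}^2}{w_{xy}} .
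\]
We set $h=v/R$. The commute time is $\CT=R\sum_xd_x$, and
$1\le Rd_s\le\ET\le\CT$. The law of a uniformly chosen endpoint of a sample from
$\pi$ is $\bar\pi$. Total variation distance is $\TV$, the Gaussian law is
$\gauss(\text{mean},\text{variance})$, and $\widetilde O$ hides polylogarithmic
factors.

\section{Electric flow sampling}
\label{sec:setting}

The conjecture in \cite{AP} does not specify how the random walk may be used. We
therefore work with two models. In both, the algorithm is given $s$ and a bound
$T\ge \ET$, and computation between queries is free.

\begin{itemize}[leftmargin=.2in]
\item In the \emph{walk model}, a step consists in choosing a vertex $x$ that has
already been seen and receiving a neighbor $y$ drawn with probability
$w_{xy}/d_x$. The algorithm is told whether $y=s$ and whether $y\in M$.
\item In the \emph{adjacency model}, used for unweighted graphs, the algorithm
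knows $V$. A query asks for the degree of a vertex, its $i$-th neighbor, its
membership in $M$, or whether two vertices are adjacent.
\end{itemize}

A step of the walk can be simulated with three adjacency queries. We prove the
lower bound in the adjacency model and the matching upper bound in the walk
model.

Call $g:V\to\mathbb R$ \emph{admissible} if $g(s)=1$ and $g=0$ on $M$. The
principles of Dirichlet and Thomson \cite[Chapter~2]{LP} state that, for
admissible $g$ and for a unit flow $\theta$ from $s$ to $M$,
\begin{equation}\label{eq:pyth}
 \Dir(g)=\frac1R+\Dir(g-h),\qquad \En(\theta)=R+\En(\theta-f).
\end{equation}
For admissible $g$, let $\pi_g(\{x,y\})=w_{xy}(g(x)-g(y))^2/\Dir(g)$, so that
$\pi_h=\pi$. Both of our samplers target $\pi_g$ for some $g$ of nearly minimal
energy, which is enough by the following observation.

\begin{lemma}[Stability]\label{lem:stable}
If $g$ is admissible and $\Dir(g)\le(1+\delta^2)/R$, then
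$\TV(\pi_g,\pi)\le\delta$.
\end{lemma}

\begin{proof}
Orient the edges, and let $a,a'\in\mathbb R^E$ be the unit vectors proportional
to $\sqrt{w_{xy}}\,(g(x)-g(y))$ and $\sqrt{w_{xy}}\,(h(x)-h(y))$. By
\eqref{eq:pyth}, $\langle a,a'\rangle^2=\Dir(h)/\Dir(g)\ge1-\delta^2$. By
Cauchy--Schwarz,
$\TV(\pi_g,\pi)\le\frac12|a-a'|\,|a+a'|=(1-\langle a,a'\rangle^2)^{1/2}$.
\end{proof}

\section{A quadratic lower bound}
\label{sec:lower}

The next result disproves the conjecture, even with the commute time in place of
the escape time.

\begin{proposition}[Lower bound]\label{prop:lower}
For every $\eps\in(0,1)$ there are $c,T_0>0$ with the following property. For
each $T\ge T_0$ there is a family $\mathcal G_T$ of connected simple unweighted
graphs, with a common set of at most $T^{28}$ vertices, a common sink, a common
source and common edges at the source, such that:
\begin{enumerate}[label=(\roman*)]
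\item every vertex other than $s$ has degree at most four;
\item $\ET\le\CT\le T$ for every graph in $\mathcal G_T$;
\item if the output law of a randomized algorithm in the adjacency model is
within total variation distance $\eps$ of $\bar\pi$ for every graph in
$\mathcal G_T$, then on some graph in $\mathcal G_T$ the algorithm makes at least
$cT^2$ queries in expectation.
\end{enumerate}
In particular, (iii) also holds with $\pi$ in place of $\bar\pi$.
\end{proposition}

The proof is in Appendix~\ref{app:lower}. The exponent can be understood as
follows. In our graphs nearly all the power is dissipated by a small fraction of
the edges. Across these edges $h$ changes by about $T^{-1/2}$, and locally they
look like all the others. A walk of length $T$ ends at the source or at the sink,
and so gives one coin flip with bias $h$. About $T$ such flips, hence $T^2$
steps, are needed to recognize one important edge.

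An algorithm might hope to do better by sharing its coin flips among many edges
and then selecting the most promising one. We rule this out by reducing the
problem to a game. Take a finite rooted forest. Independently for each non-root
vertex $u$, let $S_u=1$ with probability $\alpha$ and $S_u=\beta$ otherwise, and
then draw $\xi_u\sim\gauss(0,S_u)$. Let $X_u=0$ at the roots and
$X_u=X_{\mathrm{parent}(u)}+\xi_u$ elsewhere. A player who sees none of these
variables makes $n$ observations
\[
 Y_i=X_{u_i}+rZ_i,\qquad i=1,\dots,n,
\]
where the $Z_i$ are independent standard Gaussians. The vertex $u_i$ may depend
on $Y_1,\dots,Y_{i-1}$ and on private coins. The player then names a non-root
vertex $\hat u$.

\begin{proposition}[A large increment cannot be located]\label{prop:forest}
Let $0<\alpha\le\frac12$, $0<\beta<1$ and $\gamma:=n/r^2\le\frac14$. For every
forest and every strategy,
\[
 \pp(S_{\hat u}=1)\le C\alpha+\frac{72\gamma}{\beta},
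\]
where $C$ is an absolute constant.
\end{proposition}

This is proven in Appendix~\ref{app:forest}. The bound does not depend on the
size of the forest, which is why Proposition~\ref{prop:lower} has no logarithmic
loss.

\subsection*{Connection to quantum walks}
Apers and Piddock \cite[Section~1.3]{AP} show that, given $T\ge\ET$, an
$\eps$-approximation of the state $R^{-1/2}\sum_e w_e^{-1/2}f_e\,|e\rangle$ can
be prepared with $\widetilde O(\sqrt T/\eps)$ steps of a quantum walk. Measuring
this state gives a sample from $\pi$. On $\mathcal G_T$, a step of the quantum
walk costs $O(1)$ quantum adjacency queries, because the edges at $s$ are fixed
and all other degrees are at most four. We obtain:

\begin{corollary}[Quartic speedup]\label{cor:quartic}
Fix $\eps\in(0,1)$. On $\mathcal G_T$, sampling from $\pi$ with total variation
error $\eps$ takes $\widetilde O(\sqrt T)$ quantum queries and $\Omega(T^2)$
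classical queries.
\end{corollary}

\section{Classical samplers}
\label{sec:upper}

\subsection{Reweighting a killed walk}\label{subsec:reweight}
Given $\eps\in(0,1)$ and $T\ge\ET$, set
\[
 \delta=\frac{\eps}{16},\qquad \mu=\frac{\delta^2}{T},\qquad
 u_0=\delta\mu,\qquad k=\lceil\log_2(1/u_0)\rceil .
\]
By the \emph{killed walk} we mean the random walk that is absorbed in $M$ and,
before each step, is killed with probability $\mu/(1+\mu)$. Let $g(x)$ be the
probability that the killed walk from $x$ visits $s$. Define
\[
 \omega(p,p')=\frac{(p-p')^2}{p+p'},\qquad \omega(0,0)=0 .
\]
The sampler repeats the following round until an edge is accepted.

\begin{enumerate}[leftmargin=.3in]
\item Run the killed walk from $s$. If it is absorbed, end the round. If it is
killed at $x$, make one more step, to $y$, and propose $\{x,y\}$.
\item Draw $U$ uniformly from $[0,1]$, and reject if $U<u_0$.
\item Perform up to $k$ independent tests. In one test, estimate $g(x)$ and
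$g(y)$ by empirical frequencies $\hat g(x)$ and $\hat g(y)$, each from
$m=\lceil 8/(\delta^3U)\rceil$ new killed walks. The test passes if
$\omega(\hat g(x),\hat g(y))\ge U$. Reject as soon as the failures outnumber the
passes, and accept if this never happens.
\end{enumerate}

\begin{proposition}[Upper bound]\label{prop:upper}
On every weighted network with $\ET\le T$, the output law of this sampler is
within total variation distance $\eps$ of $\pi$. Its expected number of steps is
$O\big(\eps^{-8}\,T^2\log(2T/\eps)\big)$.
\end{proposition}

The proof is in Appendix~\ref{app:upper}. The cost does not depend on the size of
the network, its weights, or the hitting time of $M$.

\subsection{Sources of small degree}
In an unweighted graph whose source has small degree, the relevant part of the
graph can be read in full.

\begin{proposition}[Local exploration]\label{prop:local}
Let $\eps\in(0,1)$. On every unweighted graph with $\ET\le T$, one can sample
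from $\pi$ with total variation error at most $\eps$ using $O(\eps^{-4}d_sT)$
adjacency queries.
\end{proposition}

This is proven in Appendix~\ref{app:local}. It bounds the number of queries, not
the running time. In this sense the linear bound of the conjecture is correct for
unweighted graphs of bounded degree, and one vertex of large degree is enough to
destroy it.

\section{Conclusion and outlook}

At any fixed accuracy, the worst-case number of random walk steps needed to
sample from an electric flow lies between $cT^2$ and $CT^2\log T$. A walk of
length about $T$ passes through a correctly distributed edge, but identifying
that edge is quadratically more expensive. The quantum walk avoids this cost
because its amplitudes are already proportional to the voltage differences.

We have not removed the factor $\log T$, which comes from testing all dyadic
sizes of the voltage difference separately, and we have not optimized the
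dependence on $\eps$. It would also be interesting to find the exact cost on
unweighted graphs as a function of both $T$ and $d_s$.

\appendix

\section{Proof of Proposition \ref{prop:forest}}
\label{app:forest}

By conditioning on the private coins, we may assume that the strategy is
deterministic. The proof has three steps.

\medskip
\noindent\textbf{Step 1:} The likelihood of one increment.

Fix a non-root vertex $u$ and condition on $(S_{u'})_{u'\ne u}$. Let $\pp_t$ be
the law of $Y=(Y_1,\dots,Y_n)$ given, in addition, $\xi_u=t$. It does not depend
on $S_u$. With $\varphi_r$ the density of $\gauss(0,r^2)$, the density of $\pp_t$
is
\[
 p_t(y)=\ee\Big[\prod_{i=1}^n\varphi_r\big(y_i-X_{u_i(y)}\big)\ \Big|\ \xi_u=t\Big].
\]
For fixed $y$, this is the density at $y$ of the non-adaptive experiment that
observes $u_1(y),\dots,u_n(y)$. It is therefore the density of
$\gauss(ta,\Sigma)$ at $y$. Here $a_i=1$ if $u_i(y)$ lies in the subtree rooted
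at $u$ and $a_i=0$ otherwise, and $\Sigma$ is the covariance due to the noise and
to the other increments. Both $a$ and $\Sigma$ depend on $y$, but not on $t$. Put
\[
 I_u=a^{\mathsf T}\Sigma^{-1}a,\qquad W_u=a^{\mathsf T}\Sigma^{-1}(Y-\xi_ua).
\]
The eigenvalues of $\Sigma$ are at least $r^2$, so $I_u\le\gamma$. When
$\xi_u=t$, we have for every real $\lambda$
\begin{equation}\label{eq:ratio}
 \frac{p_{t+\lambda}(Y)}{p_t(Y)}=\exp\Big(\lambda W_u-\frac{\lambda^2}2I_u\Big).
\end{equation}
The right side has mean one under $\pp_t$. In particular $W_u$ has all
exponential moments, and we may expand in $\lambda$. The coefficient of
$\lambda^4$ gives $\ee_t[W_u^4-6W_u^2I_u+3I_u^2]=0$. By Cauchy--Schwarz,
$\ee_tW_u^4\le36\,\ee_tI_u^2$. Removing the conditioning,
\begin{equation}\label{eq:fourth}
 \pp(|W_u|>1)\le36\,\ee I_u^2 .
\end{equation}

\medskip
\noindent\textbf{Step 2:} For every outcome,
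\begin{equation}\label{eq:sum}
 \sum_{u\text{ not a root}} I_u^2\le\frac{2\gamma}{\beta}.
\end{equation}

Fix all the variances and the observed vertices, and let $n_u$ be the number of
observations at $u$. Define, from the leaves upward,
\begin{equation}\label{eq:cond}
 \Con_u=\frac{n_u}{r^2}
 +\sum_{u'\text{ child of }u}\frac{\Con_{u'}}{1+S_{u'}\Con_{u'}} .
\end{equation}
This is the conductance from $u$ to the ground through its subtree, when the edge
above $u'$ has resistance $S_{u'}$ and each observation is a resistor $r^2$ to
the ground. By induction, $r^2\Con_u$ is at most the number of observations in
the subtree, so $\Con_u\le\gamma$.

We claim that $I_u\le\Con_u$. In the non-adaptive experiment, $Y-\xi_ua=Bz$,
where the standard Gaussian vector $z$ lists the $Z_i$ and the
$\xi_{u'}/\sqrt{S_{u'}}$ for $u'\ne u$. Thus $\Sigma=BB^{\mathsf T}$ and
\[
 I_u=\min\{|z|^2:\ Bz=a\}.
\]
In words, $I_u$ is the least cost of raising by one exactly the observations in
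the subtree of $u$. We bound it using only variables from that subtree. Each
observation at $u$ costs $r^{-2}$. For a child $u'$, put an amount $\theta$ on
$\xi_{u'}$ and produce the remaining $1-\theta$ in the subtree of $u'$. By
induction, the cost for the best $\theta$ is at most
\[
 \min_\theta\Big\{\frac{\theta^2}{S_{u'}}+(1-\theta)^2\Con_{u'}\Big\}
 =\frac{\Con_{u'}}{1+S_{u'}\Con_{u'}},
\]
which proves the claim.

Now sum \eqref{eq:cond} over all vertices and drop the roots from the left side.
This gives
\[
 \gamma\ \ge\sum_{u\text{ not a root}}\Big(\Con_u-\frac{\Con_u}{1+S_u\Con_u}\Big)
 =\sum_{u\text{ not a root}}\frac{S_u\Con_u^2}{1+S_u\Con_u}
 \ \ge\ \frac\beta2\sum_{u\text{ not a root}}\Con_u^2 ,
\]
and \eqref{eq:sum} follows.

\medskip
\noindent\textbf{Step 3:} Change of measure.

Return to the conditioning of Step 1. Let $t\in\mathbb R$ and $|t'|\le1$. By
\eqref{eq:ratio} with $\lambda=t'-t$, and since $I_u\le\frac14$,
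\[
 \pp_t(\hat u=u,\ |W_u|\le1)
 \le\exp\Big(|t|+1+\frac{t^2+1}{4}\Big)\,\pp_{t'}(\hat u=u).
\]
The exponential is integrable for $t\sim\gauss(0,1)$. Integrate over such $t$,
and average over $t'$ distributed as $\xi_u$ given $|\xi_u|\le1$. The latter
event has probability at least $\frac23$. After removing the conditioning, we get
\[
 \pp(\hat u=u,\ S_u=1,\ |W_u|\le1)\le C\alpha\,\pp(\hat u=u).
\]
Summing over $u$ and using \eqref{eq:fourth} and \eqref{eq:sum},
\[
 \pp(S_{\hat u}=1)\le C\alpha+\sum_u\pp(|W_u|>1)
 \le C\alpha+\frac{72\gamma}{\beta}. \qquad\qed
\]

\section{Proof of Proposition \ref{prop:lower}}
\label{app:lower}

Fix a small $\eta\in(0,\frac1{10})$, and let $L$ be an integer that is large in
terms of $\eta$. The constants in $O(\cdot)$ and $\asymp$ are absolute. Let $b$
be the odd integer in $[\eta^{-1},\eta^{-1}+2)$, and set
\[
 r=\eta L,\qquad \rho=\frac1{\eta L^2},\qquad q=L^9,\qquad N=D=2L^{22}.
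\]
Let $\grid=q^{-1}\mathbb Z/2L\mathbb Z$, a fine grid on a circle of length $2L$.
For a point $x$ of this circle, $|x|$ is its distance to $0$.

\subsection{The graphs}

A \emph{mark} consists of a kind (probe, long or short) and a real displacement
$\xi$. Draw a random mark according to the table
\[
\begin{array}{c|ccc}
 \text{kind}&\text{probe}&\text{long}&\text{short}\\ \hline
 \text{probability}&\rho&(1-\rho)\eta&(1-\rho)(1-\eta)\\
 \text{law of }\xi&\gauss(0,r^2)&\gauss(0,1)&\gauss(0,\eta^2)
\end{array}
\]
and round $\xi$ to the nearest multiple of $1/q$. Call the resulting law $\nu$.

We approximate $\nu$ by a list of $D$ marks. Keep the probe marks with
$|\xi|\le r\log L$ and the other marks with $|\xi|\le\log L$. There are at most
$L^{11}$ of these. Enter each kept mark $\kappa$ in the list
$\lfloor D\nu(\kappa)\rfloor$ times, and fill the remaining places with short
marks of displacement zero. The list is invariant under $\xi\mapsto-\xi$. By the
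Gaussian tail bound, the law of a uniform entry is within $L^{-10}$ of $\nu$ in
total variation. Summing over the entries of each kind, we have
\begin{equation}\label{eq:moments}
 \sum_{\rm long}\xi^2\asymp\eta D,\qquad
 \sum_{\rm short}\xi^2=O(\eta^2D),\qquad
 \sum_{\rm probe}(r^2+\xi^2)=O(\rho r^2D).
\end{equation}
Since a standard Gaussian lies in $[1,3]$ with probability more than $0.15$,
\begin{equation}\label{eq:probes}
 \#\{\text{probe entries with }|x+\xi|\le r\}\ge\rho D/10
 \qquad\text{whenever }|x|\le2r .
\end{equation}
Let $D_0$ be the number of probe entries.

There is an absolute $\lambda_0>0$ such that, for every large even $D$, some
simple $3$-regular graph $H$ on $D$ vertices has Laplacian spectral gap at least
$\lambda_0$. This follows from \cite{bollobas} and the discrete Cheeger
inequality \cite{HLW}.

The \emph{public} part of our graph is the same for the whole family.
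\begin{itemize}[leftmargin=.2in]
\item Take $N|\grid|$ copies of $H$, called \emph{clusters}. Their vertices are
called \emph{cluster ports}. There are $A:=N|\grid|D$ of them.
\item For each $y\in\grid$, take $ND_0$ further vertices, called \emph{terminal
ports} with \emph{reading} $y$.
\item Attach a pendant path with $(b-1)/2$ edges to every port.
\item Merge the terminal ports with $|y|\le r$ into one vertex $s$, keeping their
pendant paths distinct. Those with $|y-L|\le r$ form $M$. The others are left as
they are.
\end{itemize}

The \emph{hidden} part is a perfect matching of the ports, chosen as follows.
Give each cluster a \emph{height} in $\grid$, each height being used $N$ times.
In each cluster, assign the $D$ entries of the list bijectively to the ports.
Then match the ports subject to two rules.
\begin{itemize}[leftmargin=.2in]
\item A long or short port with height $x$ and displacement $\xi$ is matched to a
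port of the same kind with height $x+\xi$ and displacement $-\xi$.
\item A probe port with height $x$ and displacement $\xi$ is matched to a
terminal port with reading $x+\xi$.
\end{itemize}
Such matchings exist, because the list is symmetric, $N$ is even, and exactly
$ND_0$ probe ports have any given value of $x+\xi$. Their number does not depend
on the assignment of heights and marks. We choose the heights, marks and matching
uniformly among all possibilities.

Finally, for each matched pair, join the tips of the two pendant paths by an
edge. This creates a path of $b$ edges, which we call a long, short or probe
\emph{wire}. The resulting graphs form our family. They are simple and satisfy
(i), and every vertex other than $s$ lies on exactly one wire. They are
connected: every cluster has a long port of displacement $1/q$, and clusters of
height $0$ are wired to $s$ by \eqref{eq:probes}. Let $\Lambda$ be the set of
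vertices that lie on long wires.

\subsection{The power is dissipated on long wires}

\begin{lemma}\label{lem:energy}
For every choice of the hidden part, $\bar\pi(\Lambda)\ge1-O(\eta)$ and
$\CT=O(\eta^{-3}L^2)$.
\end{lemma}

\begin{proof}
Let $\phi$ be the even function on the circle with $\phi(0)=1$ and
\[
 \phi'(x)=-\frac1{L-r}\min\Big\{\frac xr,\ 1,\ \frac{L-x}r\Big\},
 \qquad 0\le x\le L .
\]
Then $0\le\phi\le1$, $\phi(L)=0$, $|\phi'|\le2/L$ and $|\phi''|\le2/(Lr)$. Let
$E_0$ be the sum of $(\phi(x)-\phi(x'))^2$ over all long and short wires, where
$x,x'$ are the heights of their ends. At least half of the heights are at
distance more than $2r$ from both $0$ and $L$. Within distance $\log L$ of these
heights, $\phi$ is affine with slope $\pm1/(L-r)$. Hence \eqref{eq:moments} gives
\begin{equation}\label{eq:E0}
 E_0\asymp\frac{\eta A}{L^2},
\end{equation}
and the short wires contribute $O(\eta)E_0$ to this sum.

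\smallskip
\noindent\textbf{Step 1:} A test potential.

Let $g$ equal $\phi(x)$ on clusters of height $x$, $1$ at $s$, and $0$ on $M$.
Extend it as a constant along the wires that end at the remaining terminal ports,
and linearly along all other wires. On a wire from height $x$ to $s$ we have
$|x|\le r+|\xi|$, so $(1-\phi(x))^2=O((r^2+\xi^2)/L^2)$. Each probe entry gives
such a wire in $O(\eta A/D)$ clusters. The same holds for the sink. By
\eqref{eq:moments}, the squared drops of $g$ along probe wires sum to
$O(\eta A\rho r^2/L^2)=O(\eta)E_0$. Therefore $\Dir(g)\le(1+O(\eta))E_0/b$, and
by \eqref{eq:pyth}
\begin{equation}\label{eq:Rlow}
 R\ge(1-O(\eta))\,b/E_0 .
\end{equation}

\smallskip
\noindent\textbf{Step 2:} A test flow.

Send the current $\phi(x)-\phi(x')$ along each long or short wire from height $x$
to height $x'$. The net current leaving a cluster of height $x$ is
\[
 \Gamma(x)=\sum_{\text{long, short}}
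 \Big(\phi(x)-\frac{\phi(x+\xi)+\phi(x-\xi)}2\Big),
\]
by the symmetry of the list. It is nonnegative for $|x|\le2r$, nonpositive for
$|x-L|\le2r$, and zero elsewhere, because $\phi$ is respectively concave, convex
and affine near these points. Moreover $|\Gamma(x)|=O(\eta D/(Lr))=O(D/L^2)$.

If $|x|\le2r$, feed the current $\Gamma(x)$ into the cluster, divided equally
among its wires to $s$. If $|x-L|\le2r$, drain $-\Gamma(x)$ in the same way
through its wires to $M$. By \eqref{eq:probes}, the squared currents of the probe
wires sum to
\[
 O\Big(\frac{\eta A}{D}\cdot\frac{(D/L^2)^2}{\rho D}\Big)
 =O\Big(\frac{\eta^2A}{L^2}\Big)=O(\eta)E_0 .
\]
In each cluster the currents at the ports now sum to zero. They can be routed
inside $H$ with energy at most $\lambda_0^{-1}$ times the sum of their squares.
Over all clusters this costs $O(E_0)=O(\eta)\,bE_0$.

We have built a flow from $s$ to $M$ of energy at most $(1+O(\eta))bE_0$, of
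which only $O(\eta)bE_0$ lies off the long wires. Its strength is
\[
 N\sum_{|x|\le2r}\Gamma(x)\ \ge\ N\sum_{x\in\grid}\Gamma(x)\phi(x)=E_0,
\]
where the equality is summation by parts. Dividing by the strength gives a unit
flow $\theta$ with $\En(\theta)\le(1+O(\eta))b/E_0$.

\smallskip
\noindent\textbf{Step 3:} Comparison.

By \eqref{eq:pyth} and \eqref{eq:Rlow}, $\En(\theta-f)=O(\eta)R$. The energy of
$\theta$ off the long wires is also $O(\eta)R$. Since
$f^2\le2\theta^2+2(\theta-f)^2$ on each edge, $\pi$ gives mass $O(\eta)$ to the
edges off the long wires. This proves the first claim. The graph has $O(bA)$
edges, so \eqref{eq:E0} gives $\CT=O(b^2A/E_0)=O(\eta^{-3}L^2)$.
\end{proof}

\subsection{Long wires cannot be found}

Set $Q=\lfloor\eta^7L^4\rfloor$.

\begin{lemma}\label{lem:hidden}
Suppose that an algorithm makes at most $Q-1$ adjacency queries to the random
graph above and outputs a vertex $z$. Then $\pp(z\in\Lambda)=O(\eta)$.
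\end{lemma}

\begin{proof}
Only the matching is unknown. Each adjacency query can therefore be answered by
at most one \emph{port query}, which returns the partner of a given port. If
$z\ne s$, we add a last query, at the port whose pendant path contains $z$. We
may thus assume that the algorithm makes at most $Q$ port queries, that it never
queries a port whose partner is known, and that the wire containing $z$ is
exposed. A cluster is \emph{seen} once one of its ports has been queried or
returned.

\smallskip
\noindent\textbf{Step 1:} Independent marks.

Condition on the past queries and answers, on the heights of the seen clusters,
and on the list entries of the exposed ports. The number of ways to complete the
matching is the same for all assignments of heights and marks consistent with
this information. So the remaining heights and entries are assigned uniformly,
and given them, the partner of the queried port is uniform among the unexposed
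ports allowed by the rules.

At most $2Q$ clusters are seen, and at most $2Q$ entries are exposed in any one
cluster. The partner therefore lies in a seen cluster with probability $O(Q/N)$.
If it lies in an unseen cluster, then by symmetry its name is uniform among all
ports of unseen clusters. Up to an error $O(Q/N+Q/D+L^{-10})$ in total variation
per query, the answers and the exposed hidden data thus evolve by the following
rules.

\begin{enumerate}[label=(\alph*),leftmargin=.3in]
\item If the queried port lies in an unseen cluster, that cluster first receives
a uniform height. Then rule (b) is applied.
\item If the queried port lies in a cluster of height $x$, it receives an
independent mark of law $\nu$. For a probe, the answer is a uniform unexposed
terminal port with reading $x+\xi$. Otherwise the answer is a uniform port of an
unseen cluster, which receives the height $x+\xi$.
\item If the queried port is terminal with reading $y$, the answer is a uniform
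port of an unseen cluster. That cluster receives the height $y-\xi$, where $\xi$
is the displacement of a uniform probe entry of the list.
\end{enumerate}

\smallskip
\noindent\textbf{Step 2:} Simulation by a player.

Consider the game of Proposition~\ref{prop:forest} with $\alpha=\eta$ and
$\beta=\eta^2$, on a forest of $Q$ complete $Q$-ary trees of depth $Q$. The
player runs the algorithm and associates a vertex of the forest with each seen
cluster.

Under (a) and (c), the player draws the height with private coins, associates the
cluster with an unused root, and records the height as the \emph{offset} of that
tree. Under (b), let $u$ be the vertex of the queried cluster and $o$ the offset
of its tree. With probability $\rho$, the player observes $u$, obtaining $Y$, and
uses as the reading the grid point nearest to $o+Y$. Otherwise the player
associates the new cluster with an unused child $u'$ of $u$. The names of the
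ports in the answers are drawn with private coins, as in the rules.

We couple this with (a)--(c). The wire to the new cluster is long exactly when
$S_{u'}=1$, and its displacement is $\xi_{u'}$ rounded to a multiple of $1/q$.
The height $x$ of the cluster associated with $u$ is then within $Q/q$ of $o+X_u$
on the circle. Under (b), a reading is the rounding of $x+rZ$ with $Z$ standard
Gaussian. In the game it is the rounding of $o+X_u+rZ$. Given the past and the
increments used so far, these two laws differ by at most $Q/(qr)$ in total
variation. Altogether the coupling with the true graph fails with probability
\[
 O\big(Q\,(Q/N+Q/D+L^{-10}+Q/q)\big)=O(1/L).
\]

\smallskip
\noindent\textbf{Step 3:} Conclusion.

Let $n=\lfloor\eta^5L^2\rfloor$. The expected number of observations is at most
$Q\rho\le\eta^6L^2$, so more than $n$ are needed with probability at most $\eta$.
In that case the player abandons the simulation. Unused observations are made
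arbitrarily. If the wire containing $z$ corresponds to an edge of the forest, the
player names the lower endpoint of that edge, and otherwise any non-root vertex.

Outside the two failure events, $z\in\Lambda$ implies $S_{\hat u}=1$. Since
$\gamma=n/r^2\le\eta^3$, Proposition~\ref{prop:forest} gives
\[
 \pp(z\in\Lambda)\le O(1/L)+\eta+C\eta+72\eta=O(\eta).\qedhere
\]
\end{proof}

\subsection{End of the proof}

Suppose that an algorithm has error at most $\eps$, and makes at most $\eta(Q-1)$
queries in expectation, on every graph of the family. By Markov's inequality it
exceeds $Q-1$ queries with probability at most $\eta$. Lemma~\ref{lem:hidden}
then gives $\pp(z\in\Lambda)=O(\eta)$. On the other hand, Lemma~\ref{lem:energy}
gives $\pp(z\in\Lambda)\ge1-\eps-O(\eta)$. These bounds contradict each other
when $\eta$ is a sufficiently small multiple of $1-\eps$.

Fix such an $\eta$. Given a large $T$, take $L=\lfloor c_0\sqrt{\eta^3T}\rfloor$,
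where the absolute constant $c_0\in(0,1)$ is small enough that
Lemma~\ref{lem:energy} gives $\CT\le T$. Then $\eta(Q-1)\ge cT^2$, with $c>0$
depending only on $\eps$. The number of vertices is $O(bA)=O(L^{54}/\eta)$, which
is at most $T^{28}$ for large $T$. \qed

\section{Proofs for Section \ref{sec:upper}}

\subsection{Proof of Proposition \ref{prop:upper}}
\label{app:upper}

We keep the notation of Section~\ref{subsec:reweight}.

\medskip
\noindent\textbf{Step 1:} The law of the proposal.

The function $g$ is admissible and satisfies $\Lap g(x)+\mu d_xg(x)=0$ for
$x\notin M\cup\{s\}$. It therefore minimizes $\Dir(g)+\mu\sum_xd_xg(x)^2$ among
admissible functions, and the minimum is $K:=\Lap g(s)+\mu d_s$. By
\eqref{eq:ET}, $\sum_xd_xh(x)^2=\ET/R$. Comparing $g$ with $h$ gives
\begin{equation}\label{eq:K}
 \frac1R\le\Dir(g)\le K\le\frac{1+\delta^2}R .
\end{equation}
By Lemma~\ref{lem:stable}, $\TV(\pi_g,\pi)\le\delta$.

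Let $G(x,y)$ be the expected number of visits to $y\notin M$ of the killed walk
from $x$. The probability of returning to $s$ is
$\sum_yw_{sy}g(y)/((1+\mu)d_s)$, so $G(s,s)=(1+\mu)d_s/K$. By reversibility,
\[
 G(s,x)=\frac{d_x}{d_s}G(x,s)=\frac{d_x}{d_s}\,g(x)\,G(s,s)
 =\frac{(1+\mu)d_xg(x)}K .
\]
The walk is thus killed at $x$ with probability $\mu d_xg(x)/K$, and an edge
$e=\{x,y\}$ is proposed with probability
\[
 P_e=\frac\mu K\,w_{xy}\big(g(x)+g(y)\big).
\]
Put $\omega_e=\omega(g(x),g(y))\in[0,1]$. By \eqref{eq:K},
\begin{equation}\label{eq:ideal}
 P_e\,\omega_e=p_*\,\pi_g(e),\qquad p_*:=\frac{\mu\Dir(g)}K\in[\mu/2,\mu].
\end{equation}

\medskip
\noindent\textbf{Step 2:} The probability of acceptance.

If $(\sqrt p,\sqrt{p'})$ has polar coordinates $(t,\vartheta)$, then
$\sqrt{\omega(p,p')}=t|\cos2\vartheta|$. This is a $2$-Lipschitz function of
$(\sqrt p,\sqrt{p'})$. The empirical frequency $\hat p$ of $m$ coins of bias
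$p>0$ satisfies $\ee(\sqrt{\hat p}-\sqrt p)^2\le\ee(\hat p-p)^2/p\le1/m$, and the
left side vanishes if $p=0$. Hence the estimate $\hat\omega$ computed in one test
satisfies $\ee(\sqrt{\hat\omega}-\sqrt{\omega_e})^2\le8/m$. By the choice of $m$,
given $U$,
\[
 \pp\big(|\sqrt{\hat\omega}-\sqrt{\omega_e}|\ge\delta\sqrt U\big)\le\delta .
\]
For $U\ge u_0$ this has two consequences.
\begin{itemize}[leftmargin=.2in]
\item If $\sqrt{\omega_e}\ge(1+\delta)\sqrt U$, each test fails with probability
at most $\delta$. By the gambler's ruin formula, the edge is rejected with
probability at most $\delta/(1-\delta)\le2\delta$.
\item If $\sqrt{\omega_e}\le(1-\delta)\sqrt U$, each test passes with probability
at most $\delta$. The edge survives $j$ tests with probability at most
$2^j\delta^{j/2}\le2^{-j}$. It is accepted with probability at most $u_0$, and
the expected number of tests is at most $2$.
\end{itemize}
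Integrating over $U$, the probability $a_e$ of accepting a proposed edge $e$
satisfies
\[
 (1-2\delta)\Big(\frac{\omega_e}{(1+\delta)^2}-u_0\Big)\le a_e
 \le\frac{\omega_e}{(1-\delta)^2}+u_0 ,
\]
so $|a_e-\omega_e|\le4\delta\omega_e+u_0$. With \eqref{eq:ideal},
\[
 \sum_e|P_ea_e-p_*\pi_g(e)|\le4\delta p_*+u_0\le6\delta p_* .
\]
A round therefore succeeds with probability at least $(1-6\delta)p_*\ge\mu/4$.
The output law is proportional to $P_ea_e$, so it is within $6\delta$ of $\pi_g$
in total variation, and within $7\delta\le\eps$ of $\pi$.

\medskip
\noindent\textbf{Step 3:} The cost.

A test uses $2m\le18/(\delta^3U)$ killed walks. The second case of Step 2 applies
whenever $U\ge2\omega_e$. Given the proposal $e$, the expected number of walks
used in tests is thus at most
\[
 \frac{18}{\delta^3}\int_{u_0}^1\big(2+k\,\mathbf 1_{\{U<2\omega_e\}}\big)
 \frac{\mathrm dU}U
 \le\frac{36k}{\delta^3}\Big(1+\frac{\omega_e}{u_0}\Big).
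\]
Since $\sum_eP_e\omega_e\le\mu=u_0/\delta$, a round uses $O(k\delta^{-4})$ walks
in expectation. The expected number of rounds is at most $4/\mu$. Whatever the
past, a killed walk makes at most $1/\mu$ steps in expectation. The expected
total number of steps is
$O(k\delta^{-4}\mu^{-2})=O(\eps^{-8}T^2\log(2T/\eps))$. \qed

\subsection{Proof of Proposition \ref{prop:local}}
\label{app:local}

Here we set $\delta=\eps^2/4$ and $\tau=\delta^2/T$. We will compute the
minimizer of
\[
 J(g)=\Dir(g)+2\tau\sum_{x\ne s}d_x\,g(x)
\]
over nonnegative admissible functions.

For $B\subset V\setminus(M\cup\{s\})$, let $g_B$ be the function that equals $1$
at $s$, vanishes outside $B\cup\{s\}$, and satisfies $\Lap g_B(x)=-\tau d_x$ on
$B$. Start with $B=\emptyset$. As long as some $y\notin B\cup M\cup\{s\}$
satisfies $\Lap g_B(y)<-\tau d_y$, add $y$ to $B$. The resulting change in $g_B$
vanishes outside the new set and has nonnegative $\Lap$ on it. By the maximum
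principle $g_B$ increases, so it stays nonnegative.

A vertex that can be added must have a neighbor in $B\cup\{s\}$. The procedure
therefore needs only the adjacency lists of $B\cup\{s\}$, together with the
degrees of their neighbors and their membership in $M$. This takes
$O(d_s+\sum_{x\in B}d_x)$ queries, where $B$ is now the final set.

Let $g=g_B$. For every $x\notin M\cup\{s\}$ we have $g(x)\ge0$ and
$\Lap g(x)+\tau d_x\ge0$, with equality in at least one of the two. Since $J$ is
convex, $g$ is the minimizer. Compare it with $(h-\delta)_+/(1-\delta)$. Using
$(h-\delta)_+\le h^2/(4\delta)$ and $\delta\le\frac14$, we get
\[
 \Dir(g)\le J(g)\le
 \frac1R\Big(\frac1{(1-\delta)^2}+\frac{\delta}{2(1-\delta)}\Big)
 \le\frac{1+4\delta}R=\frac{1+\eps^2}R .
\]
By Lemma~\ref{lem:stable}, $\TV(\pi_g,\pi)\le\eps$. All edges in the support of
$\pi_g$ have been read, so we can sample from $\pi_g$ with no further queries.

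It remains to bound the size of $B$. We have $\sum_x\Lap g(x)=0$, and
$\Lap g\le0$ outside $B\cup\{s\}$. Also $\Dir(g)=\sum_xg(x)\Lap g(x)$. Hence
\[
 \tau\sum_{x\in B}d_x\le\Lap g(s)=\Dir(g)+\tau\sum_{x\in B}d_xg(x)
 \le J(g)\le\frac2R\le2d_s ,
\]
and so $\sum_{x\in B}d_x\le32\,\eps^{-4}d_sT$. \qed

\end{document}
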